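# A short proof of Gumbel fluctuations for cover times in the discrete torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belius proved that the rescaled cover time of any subset $F$ of the torus $(\mathbb Z/N\mathbb Z)^d$, $d\ge3$, is within $C|F|^{-c}$ of the Gumbel law. We give a short elementary proof, with an explicit exponent. We interpolate between the uncovered set and a set of independent points, and differentiate along the interpolation. The only hitting estimate needed is an upper bound, up to a constant factor, on the probability of avoiding two points.

## 1. Introduction

Fix $d\ge3$. Let $\mathbb T=(\mathbb Z/N\mathbb Z)^d$ with $N\ge 3$, and put
$$n=N^d,\qquad \varepsilon=N^{2-d}.$$
Let $(Y_t)_{t\ge0}$ be continuous-time simple random walk on $\mathbb T$ with jump rate one. Its law is $P_w$ when it starts at $w$, and $P$ when it starts from the uniform distribution. Let $H_x=\inf\{t\ge0:Y_t=x\}$. For a nonempty set $F\subset\mathbb T$, write
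$$m=|F|,\qquad C_F=\max_{x\in F}H_x,\qquad U_t=\{x\in F:H_x>t\}.$$
Thus $C_F$ is the cover time of $F$ and $U_t$ is its uncovered part.

Let $g$ be the Green function of simple random walk on $\mathbb Z^d$, and let $p=1-1/g(0)$ be its return probability. Constants $C$, and those implicit in $O(\cdot)$, depend only on $d$.

**Theorem 1.** *Let $\kappa=\min\{1-\frac2d,\ \frac{1-p}{1+p}\}>0$. For all $N\ge3$ and all nonempty $F\subset\mathbb T$,*
$$\sup_{z\in\mathbb R}\Big|P\big(C_F\le g(0)N^d(\log m+z)\big)-e^{-e^{-z}}\Big|\le C(\log 2m)^5\,m^{-\kappa}.$$

The right side is at most $Cm^{-\kappa/2}$, so this contains the main theorem of Belius [2, Theorem 2.1] at full strength. We deduce it from the following estimate.

**Theorem 2.** *Let $1\le s\le N^{d-2}$ and $T=g(0)ns$. Let $B$ contain each point of $F$ independently with probability $e^{-s}$. The total variation distance between the laws of $U_T$ and $B$ satisfies*
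$$d_{\rm TV}(U_T,B)\le C\Big(s\,m\,\varepsilon\, e^{-s}+s\,m^{1+2/d}e^{-2s}+s^3m\,e^{-2s/(1+p)}\Big).$$

### Previous work

The Gumbel limit was conjectured by Aldous and Fill [1]. The proofs known to me follow three routes.

* **Random interlacements.** Belius [2] proved the bound $Cm^{-c}$ with an unspecified $c>0$. He couples the walk in many boxes with independent random interlacements, shows that the late points are well separated, and then covers them in a second stage. Ge, Han and Zhang [6] extended this proof to symmetric finite-range walks.

* **Excursions and the Chen–Stein method.** Miller and Sousi [10] compared the uncovered set with independent points by counting excursions across annuli. Olesker-Taylor and Sousi [11] simplified their argument using the Chen–Stein method. Prévost, Rodriguez and Sousi [13] combined that method with soft local times. They obtained sharp results on late points, also for subsets, and recovered Belius's results.

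* **Moments of all orders.** Berestycki, Hermon and Teyssier [3] characterised the bounded-degree vertex-transitive graphs with Gumbel fluctuations, following partial results of Prata [12]. They estimate the probability of avoiding $k$ points for every fixed $k$, using capacities and a refined exponential approximation of hitting times [4]. Hartung and Klippel [7] take this route for random regular graphs. It is the most direct of the three, but these limit theorems concern the whole graph and state no rate.

### What is new

The main contribution is the proof. It uses no coupling, excursion decomposition, quasi-stationary distribution or Poisson approximation theorem, and no estimate involving three or more points. Beyond textbook facts about random walks and Markov chains, it quotes only the asymptotics of $g$ and the value of $g(0)$ in dimension three.

The proof also gives an explicit exponent ($\kappa=1/3$ when $d=3$) and the total variation bound of Theorem 2. I do not claim that the rate is optimal. The interlacement coupling [2, Theorem 2.2] is a separate result, which is neither used nor reproved here.

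### The idea

Let $\tau$ be the maximal mean hitting time, and consider
$$M_t(x)=e^{-(T-t)/\tau}\;\frac{E_{Y_t}[H_x]}{\tau}\;\mathbf 1\{x\in U_t\},\qquad x\in F.$$
This is a guess, made at time $t$, of the probability that $x$ will be uncovered at time $T$. It starts near $e^{-s}$, ends near $\mathbf 1\{x\in U_T\}$, and is almost a martingale. So $\prod_x(1-M_t(x))$ interpolates between $(1-e^{-s})^m$ and $\mathbf 1\{C_F\le T\}$. The product is affine in each coordinate, so its second-order Taylor terms involve only pairs of *distinct* uncovered points. These terms are small.

Martingale methods for Poisson approximation are classical (see Brown [5]), and the middle factor in $M_t(x)$ is a corrector as in the perturbed test function method [8]. The expression of mean hitting times by Green functions is standard [1]. The division into near and far pairs at the end of Section 4 also appears in [2, 11].

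## 2. The Green function

The letter $v$ always ranges over the $2d$ unit vectors of $\mathbb Z^d$. Put
$$\nabla_v\varphi(w)=\varphi(w+v)-\varphi(w),\qquad L=\frac1{2d}\sum_v\nabla_v,$$
so that $L$ is the generator of the walk. Identify $\mathbb T$ with $\mathbb Z^d\cap(-N/2,N/2]^d$. Then $|w|$ is the Euclidean distance from $w$ to $0$ in the torus. Write $\langle w\rangle=1+|w|$.

We use three standard facts.

**(A)** On $\mathbb Z^d$ we have $Lg=-\mathbf 1_{\{0\}}$ and $g(w)=c_d|w|^{2-d}+O(|w|^{-d})$ for $w\neq0$ [9, Theorem 4.3.1]. Hence the differences of $g$ of order $j=0,1,2$ are $O(\langle w\rangle^{2-d-j})$.

**(B)** For $w\ne0$ we have $g(w)/g(0)\le p<0.35$.

Indeed, $g(w)/g(0)$ is the probability of hitting $0$ from $w$. To do so the walk must first reach a neighbour of $0$, from which the probability is $p$. Next, $g(0)=\mathbb E\big[(\frac1d\sum_{i}(1-\cos\theta_i))^{-1}\big]$ for independent uniform angles $\theta_1,\dots,\theta_d$. An average of $d$ numbers is the mean of the averages of their triples. By Jensen's inequality, $g(0)$ is therefore at most its value for $d=3$, which is $1.516\ldots$ [14]. This gives $p<0.35$.

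**(C)** If $\varphi:\mathbb T\to\mathbb R$ has mean zero, then $\int_0^\infty\|e^{tL}\varphi\|_\infty\,dt\le CN^2\|\varphi\|_\infty$.

For $t\le N^2$ the integrand is at most $\|\varphi\|_\infty$. For $t\geq N^2$, expand $\varphi$ in characters. The eigenvalues of $-L$ are $\frac2d\sum_i\sin^2(\pi k_i/N)\ge 8|k|^2/(dN^2)$, $k\in\mathbb T$. So the integrand is at most $\|\varphi\|_\infty\sum_{k\ne0}e^{-8t|k|^2/(dN^2)}\le C\|\varphi\|_\infty e^{-8t/(dN^2)}$.

For bounded $N$, the parameter $s$ in Theorem 2 is bounded, and the theorem holds by enlarging $C$. So **until the end of Section 4 we assume that $N$ exceeds a large constant depending only on $d$.**

**Lemma 3.** *There are a number $\tau=g(0)n(1+O(\varepsilon))$ and an even function $a:\mathbb T\to[0,1]$ with $a(0)=1$ such that*
$$La(w)=1/\tau\quad\text{and}\quad a(w)\le p+C\varepsilon\qquad(w\ne0),\tag{1}$$
$$a(w)\le C\langle w\rangle^{2-d}\quad\text{and}\quad|\nabla_va(w)|\le C\langle w\rangle^{1-d}\qquad(w\in\mathbb T).\tag{2}$$

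The function $a$ is the Green function of the torus, shifted and scaled. By (1), $E_w[H_x]=\tau(1-a(w-x))$.

*Proof.* We cut off $g$ and correct the error. Fix a smooth even function $\chi_0:\mathbb R^d\to[0,1]$ that equals $1$ on the ball of radius $1/8$ and vanishes outside the ball of radius $1/4$. Put $\chi(w)=\chi_0(w/N)$, and regard $\chi g$ as a function on $\mathbb T$. The product rule gives
$$L(\chi g)=-\mathbf 1_{\{0\}}+r,\qquad r=g\,L\chi+\frac1{2d}\sum_v\nabla_v\chi\,\nabla_vg.$$
Summing the first identity over $\mathbb T$ shows that $r$ has mean $1/n$. The function $r$ vanishes for $|w|\le N/8-1$, and the differences of $\chi$ of order $j\le3$ are $O(N^{-j})$. Hence (A) gives
$$\|r\|_\infty\le CN^{-d},\qquad\|\nabla_vr\|_\infty\le CN^{-d-1}.$$

Let $\zeta=\int_0^\infty e^{tL}(r-1/n)\,dt$, so that $L\zeta=1/n-r$. Since $\nabla_v$ commutes with $L$, applying (C) to $r-1/n$ and to $\nabla_vr$ gives
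$$\|\zeta\|_\infty\le C\varepsilon,\qquad \|\nabla_v\zeta\|_\infty\le CN^{1-d}.$$
Set $\psi=\chi g+\zeta-\min(\chi g+\zeta)$. This function is even and nonnegative. Since $\min\chi g=0$ and $(1-\chi)g=O(\varepsilon)$, it satisfies
$$L\psi=1/n-\mathbf 1_{\{0\}},\qquad\psi=g+O(\varepsilon),\qquad|\nabla_v\psi(w)|\le C\langle w\rangle^{1-d}.$$
As $L\psi>0$ away from $0$, the maximum of $\psi$ is at $0$. Take $a=\psi/\psi(0)$ and $\tau=n\psi(0)$. The claims follow from (A), (B) and $\varepsilon\le C\langle w\rangle^{2-d}$. ∎

We also record three lattice sums. For $R\ge1$ and $x,y\in\mathbb T$,
$$\sum_{|w|\le R}\langle w\rangle^{2-d}\le CR^2,\qquad \sum_{w\in F}\langle w-x\rangle^{2-d}\le Cm^{2/d},\tag{3}$$
$$\sum_{w\in\mathbb T}\langle w-x\rangle^{1-d}\langle w-y\rangle^{1-d}\le C\langle x-y\rangle^{2-d}.\tag{4}$$
The first holds because the shell $k\le\langle w\rangle<k+1$ has $O(k^{d-1})$ points. The second sum is at most $CR^2+mR^{2-d}$, and we take $R=m^{1/d}$. For (4), put $D=\langle x-y\rangle$. By symmetry it suffices to sum over $w$ with $|w-x|\le|w-y|$. For these, $3\langle w-y\rangle\ge\langle w-x\rangle+D$. Summing over shells around $x$ gives at most $C\sum_{k\ge1}(k+D)^{1-d}\le CD^{2-d}$.

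In particular, (2) and (3) give
$$\frac1n\sum_{w\in\mathbb T}a(w)\le C\varepsilon.\tag{5}$$

## 3. Avoiding two points

For $x,y\in F$, possibly equal, put
$$\lambda_{xy}=\frac{2}{\tau\,(1+a(x-y))}.$$
Note that $\lambda_{xx}=1/\tau$ and $\lambda_{xy}\le2/\tau$.

**Lemma 4.** *For all $x,y\in F$, $w\in\mathbb T$ and $t\ge0$,*
$$P(Y_t=w,\ x\in U_t,\ y\in U_t)\le\frac8n\,e^{-\lambda_{xy}t}.$$

*Proof.* Let $H=H_x\wedge H_y$, $\lambda=\lambda_{xy}$ and
$$u(w)=1+a(x-y)-a(w-x)-a(w-y).$$
Then $u(x)=u(y)=0$ and $u\le1+a(x-y)\le2$. Outside $\{x,y\}$, (1) and (B) give
$$Lu=-2/\tau\le-\lambda u,\qquad u\ge1-2p-C\varepsilon\ge\tfrac14.$$
So $e^{\lambda(t\wedge H)}u(Y_{t\wedge H})$ is a nonnegative supermartingale, and
$$\tfrac14e^{\lambda t}P_w(H>t)\le u(w)\le2.$$
By time reversal, $P(Y_t=w,\,H>t)=P(Y_0=w,\,H>t)=P_w(H>t)/n$. ∎

We use the lemma in two forms. Taking $x=y$ and using (5),
$$E\big[a(Y_t-x);\ x\in U_t\big]\le C\varepsilon\,e^{-t/\tau}.\tag{6}$$
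Using (2) and (4),
$$E\big[|\nabla_va(Y_t-x)|\,|\nabla_va(Y_t-y)|;\ x,y\in U_t\big]\le\frac Cn\,\langle x-y\rangle^{2-d}e^{-\lambda_{xy}t}.\tag{7}$$

## 4. Proof of Theorem 2

Fix a family $\mathcal A$ of subsets of $F$. For $b\in[0,1]^F$, let
$$f(b)=\sum_{S\in\mathcal A}\ \prod_{x\in S}b_x\prod_{x\in F\setminus S}(1-b_x).$$
This is the probability of obtaining a set in $\mathcal A$ when each $x$ is included independently with probability $b_x$. For Theorem 1 only $\mathcal A=\{\emptyset\}$ is needed, and then $f(b)=\prod_x(1-b_x)$.

The function $f$ takes values in $[0,1]$ and is affine in each coordinate. Hence $|\partial_xf|\le1$, $\partial_x^2f=0$ and $|\partial_x\partial_yf|\le2$. For $b,\,b+\delta\in[0,1]^F$, Taylor's formula gives
$$|f(b+\delta)-f(b)|\le\sum_x|\delta_x|,\tag{8}$$
$$\Big|f(b+\delta)-f(b)-\sum_x\partial_xf(b)\,\delta_x\Big|\le\sum_{x\ne y}|\delta_x||\delta_y|.\tag{9}$$
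Here and below, $x$ and $y$ range over $F$.

For $0\le t\le T$, define $M_t\in[0,1]^F$ by
$$M_t(x)=q_t\,\big(1-a(Y_t-x)\big)\,\mathbf 1\{x\in U_t\},\qquad q_t=e^{-(T-t)/\tau}.$$
By Lemma 3 and the assumption $s\varepsilon\le1$,
$$T/\tau=s+O(s\varepsilon)=s+O(1).\tag{10}$$

**Step 1: the endpoints.** We have $f(\mathbf 1_{U_T})=\mathbf 1\{U_T\in\mathcal A\}$ and $q_T=1$. By (8), (6) and (10),
$$\big|Ef(M_T)-P(U_T\in\mathcal A)\big|\le\sum_xE[a(Y_T-x);\ x\in U_T]\le Cm\varepsilon e^{-s}.\tag{11}$$
Since $a(0)=1$, we have $M_0(x)=e^{-T/\tau}(1-a(Y_0-x))$. Also $P(B\in\mathcal A)=f(e^{-s},\dots,e^{-s})$. By (8), (5) and (10),
$$\big|Ef(M_0)-P(B\in\mathcal A)\big|\le m\,|e^{-T/\tau}-e^{-s}|+Cm\varepsilon e^{-T/\tau}\le Csm\varepsilon e^{-s}.\tag{12}$$

**Step 2: the derivative.** The pair $(Y_t,U_t)$ is a finite Markov chain with $Y_t\notin U_t$. For each $v$, it jumps from $(w,U)$ to $(w+v,\,U\setminus\{w+v\})$ at rate $1/(2d)$. Such a jump from the current state changes $M_t(x)$ by
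$$\delta^v_x=-q_t\,\nabla_va(Y_t-x)\,\mathbf 1\{x\in U_t\}.$$
This formula remains correct when the jump lands on $x$, because $1-a(0)=0$. Between jumps, $M_t(x)$ has derivative $M_t(x)/\tau$. Kolmogorov's forward equation therefore gives
$$\frac d{dt}Ef(M_t)=E\Big[\sum_x\partial_xf(M_t)\frac{M_t(x)}\tau+\frac1{2d}\sum_v\big(f(M_t+\delta^v)-f(M_t)\big)\Big].$$

Expand the last differences using (9). If $x\in U_t$, then $Y_t\ne x$, so $La(Y_t-x)=1/\tau$. The total coefficient of $\partial_xf(M_t)$ is thus
$$\frac{M_t(x)}\tau+\frac1{2d}\sum_v\delta^v_x=-\frac{q_t}\tau\,a(Y_t-x)\,\mathbf 1\{x\in U_t\}.$$
It follows that
$$\Big|\frac d{dt}Ef(M_t)\Big|\le\frac{q_t}\tau\sum_xE[a(Y_t-x);\ x\in U_t]+\frac1{2d}\sum_v\sum_{x\ne y}E|\delta^v_x\delta^v_y|.$$

Bound the first sum by (6) and the second by (7). The time factors satisfy
$$q_te^{-t/\tau}=e^{-T/\tau},\qquad q_t^2e^{-\lambda_{xy}t}\le e^{-\lambda_{xy}T},$$
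the latter because $\lambda_{xy}\le2/\tau$. Using (10) and $1/\tau\le C/n$, we obtain
$$\Big|\frac d{dt}Ef(M_t)\Big|\le\frac Cn\big(m\varepsilon e^{-s}+\Sigma\big),\qquad\text{where}\quad \Sigma=\sum_{x\ne y}\langle x-y\rangle^{2-d}\,e^{-2s/(1+a(x-y))}.$$
Integrate over $[0,T]$, where $T=g(0)ns$, and add (11) and (12). This gives
$$\big|P(U_T\in\mathcal A)-P(B\in\mathcal A)\big|\le Cs\big(m\varepsilon e^{-s}+\Sigma\big).\tag{13}$$

**Step 3: the sum over pairs.** If $|x-y|>s$, then $a(x-y)\le C/s$ by (2), so the exponential in $\Sigma$ is at most $Ce^{-2s}$. If $0<|x-y|\le s$, then (1) and $s\varepsilon\le1$ show that it is at most $Ce^{-2s/(1+p)}$. The two bounds in (3) now give
$$\Sigma\le Cm^{1+2/d}e^{-2s}+Cms^2e^{-2s/(1+p)}.$$
Insert this into (13) and take the supremum over $\mathcal A$. ∎

## 5. Proof of Theorem 1

Put $\ell=\log m$. By enlarging $C$, we may assume that $m$ is large enough that $\ell\ge1$ and $2\ell\le m^{1-2/d}$. Since $m\le N^d$, we also have $m^{1-2/d}\le N^{d-2}=1/\varepsilon$.

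First let $-\log\ell\le z\le\ell$, and put $s=\ell+z$. Then $1\le s\le2\ell\le N^{d-2}$ and $e^{-s}\le\ell/m$. Since $\{C_F\le T\}=\{U_T=\emptyset\}$, Theorem 2 gives
$$\big|P(C_F\le g(0)ns)-(1-e^{-s})^m\big|\le C\Big(\ell^2\varepsilon+\ell^3m^{-(1-2/d)}+\ell^5m^{-\frac{1-p}{1+p}}\Big)\le C\ell^5m^{-\kappa}.$$
Moreover $me^{-s}=e^{-z}$, so
$$\big|(1-e^{-s})^m-e^{-e^{-z}}\big|\le m\,\big|1-e^{-s}-e^{-e^{-s}}\big|\le me^{-2s}\le\ell^2/m.$$
This proves the required bound for $z\in[-\log\ell,\ell]$.

The Gumbel distribution function equals $1/m$ at $z=-\log\ell$ and is at least $1-1/m$ at $z=\ell$. Both distribution functions are monotone, so the bound extends to all $z\in\mathbb R$ with an additional error of at most $1/m$. ∎

## 6. Two further consequences

Take $F=\mathbb T$ in Theorem 2 and let $N\to\infty$.

**The last points to be covered.** For $s=\log n+z$ with $z$ fixed, the bound tends to zero. The set $B/N$ converges in law to a Poisson process on $(\mathbb R/\mathbb Z)^d$ with intensity $e^{-z}$ times Lebesgue measure. Hence so does $U_T/N$. This is [2, Corollary 2.4].

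**Late points.** For $s=\alpha\log n$ with $\alpha>0$ fixed, the three terms are $n^{2/d-\alpha}$, $n^{1+2/d-2\alpha}$ and $n^{1-2\alpha/(1+p)}$, up to logarithmic factors. Hence
$$d_{\rm TV}(U_T,B)\to0\qquad\text{whenever}\qquad\alpha>\max\Big\{\frac12+\frac1d,\ \frac{1+p}2\Big\}.$$
With a slightly different parametrisation of time, [11] obtains this conclusion for $\alpha>\frac34(d-\frac23)/(d-1)$. The threshold above is smaller for every $d\ge3$.

## References

1. D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph.
2. D. Belius, Gumbel fluctuations for cover times in the discrete torus, *Probab. Theory Related Fields* 157 (2013), 635–689. Numbering follows arXiv:1202.0190.
3. N. Berestycki, J. Hermon and L. Teyssier, On the universality of fluctuations for the cover time, arXiv:2202.02255.
4. N. Berestycki, J. Hermon and L. Teyssier, Stationary hitting times on vertex-transitive graphs, arXiv:2601.03864.
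5. T. C. Brown, Some Poisson approximations using compensators, *Ann. Probab.* 11 (1983), 726–744.
6. H. Ge, X. Han and Y. Zhang, Cover-time Gumbel fluctuations in finite-range, symmetric, irreducible random walks on torus, arXiv:2308.00441.
7. L. Hartung and A. Klippel, Second-order cover time of random regular graphs, arXiv:2610.26363.
8. H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes, with Applications to Stochastic Systems Theory*, MIT Press, 1984.
9. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
10. J. Miller and P. Sousi, Uniformity of the late points of random walk on $\mathbb Z_n^d$ for $d\ge3$, *Probab. Theory Related Fields* 167 (2017), 1001–1056.
11. S. Olesker-Taylor and P. Sousi, Chen–Stein method for the uncovered set of random walk on $\mathbb Z_n^d$ for $d\ge3$, arXiv:1911.05581.
12. A. Prata, *Stochastic Processes over Finite Networks*, PhD thesis, IMPA, 2012. Cited as described in [3, 13].
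13. A. Prévost, P.-F. Rodriguez and P. Sousi, Phase transition for the late points of random walk, arXiv:2309.03192.
14. G. N. Watson, Three triple integrals, *Quart. J. Math. Oxford* 10 (1939), 266–276.
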